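\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\rsh}{\rho^*_{\mathrm{sh}}}

\title{Classifying Hypergraph Motifs of Every Size through Join Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph motif prescribes which regions in the Venn diagram of $k$ hyperedges are non-empty. For $k=3$, it is known which motifs can be counted in near-linear time when the input has bounded rank $r$, and when it also has bounded hyperedge degeneracy $\kappa$. For larger $k$, no classification was known in either setting.

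We give one for every $k$, in both settings. We prove, unconditionally, that counting a motif has the same running time exponent as counting the answers to explicit join queries derived from its Venn diagram.

It follows that every motif with $k\le 5$ can be counted in time $O(h(r\kappa)^{k-1})$ on inputs of size $h$, while a motif with $k=6$ is as hard as triangle counting in general graphs. Under the Simplex Detection Conjecture, we determine all linear time cases in both settings. Under $\mathsf{FPT}\neq\mathsf{W}[1]$, we determine all fixed-parameter tractable classes of motifs. For the parameter $k+r$ the criterion is bounded fractional edge cover number, which answers a question of Krishnakumar and Roth.
\end{abstract}

\section{Introduction}

Co-authorship, email and discussion data record interactions of whole groups, and are commonly stored as hypergraphs. A standard summary of such data is given by the \emph{motifs} of Lee, Ko and Shin~\cite{LKS20}. One takes a few hyperedges, notes which regions of their Venn diagram are occupied, and counts how often each outcome occurs.

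The algorithmic theory of these counts is mostly about three hyperedges. Paul-Pena, Surianarayanan, Chakrabarty and Seshadhri~\cite{PSCS26} introduced the hyperedge degeneracy, and counted all 26 connected three-edge motifs in linear time when the rank and the degeneracy are bounded. They proposed four or more hyperedges, and conditions on the sizes of regions, as next steps. Krishnakumar and Roth~\cite{KR26} classified the three-edge motifs when only the rank is bounded. They asked for an explicit tractability criterion for larger motifs.

We classify motifs with any number of hyperedges. Three examples show the range of behavior.

\smallskip\noindent{\bf Example 1.} With bounded rank and degeneracy, every motif on at most five hyperedges can be counted in linear time, even if the sizes of its regions are constrained. Counting rings of six hyperedges is at least as hard as counting triangles in arbitrary graphs.

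\smallskip\noindent{\bf Example 2.} In a sunflower, $k$ hyperedges share a core and have disjoint non-empty petals. For $k=3$ this is the most frequent hypertriangle in the experiments of~\cite{PSCS26}. With bounded rank and degeneracy, sunflowers can be counted in linear time for every $k$. With parameter $k$ plus rank, the problem is $\mathsf{W}[1]$-hard.

\smallskip\noindent{\bf Example 3.} Suppose every vertex of the motif lies in at least half of its hyperedges. Then bounded rank suffices for near-quadratic time, however large $k$ is.

\medskip\noindent\textbf{Main contributions.}
\begin{asparaitem}
\item \textbf{Exact equivalences.} In each setting, counting a motif and counting the answers to certain join queries reduce to each other in linear time.
\item \textbf{Linear time dichotomies.} Every motif either has a linear time algorithm or encodes the counting of simplices. We give a combinatorial test for which case holds.
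\item \textbf{Parameterized dichotomies.} Every recursively enumerable class of motifs is fixed-parameter tractable or $\mathsf{W}[1]$-hard, according to a fractional covering number.
\end{asparaitem}

\subsection{Definitions and Problem Statement}

As in~\cite{KR26}, hyperedges are distinct non-empty sets, singletons are allowed, and there are no isolated vertices. The input $G$ has $n$ vertices, $m$ hyperedges, size $h=n+\sum_e|e|$ and rank $r=\max_e|e|$. Given an ordering of the vertices, the \emph{sink} of a hyperedge is its last vertex. The \emph{outdegree} of $v$ counts the hyperedges that contain $v$ and have a different sink. The \emph{hyperedge degeneracy} $\kappa$ is the least possible maximum outdegree. In running times we take $\kappa\ge1$.

Given sets $e_1,\dots,e_k$, the \emph{type} of a vertex $v$ is $\tau(v)=\{i: v\in e_i\}$. The \emph{diagram} of the tuple is the family of non-empty types that occur. A \emph{motif} $\M$ is the diagram of some tuple of $k$ distinct non-empty sets, and its members are its \emph{regions}. A \emph{realization} of $\M$ is a hypergraph with $k$ hyperedges that has diagram $\M$ under some numbering.

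\begin{mdframed}
\textbf{Motif Counting Problem for $\M$}\\
\textbf{Input:} A hypergraph $G$.\\
\textbf{Output:} The number $c_\M(G)$ of tuples in $E(G)^k$ with diagram $\M$.
\end{mdframed}

The number of unordered copies is $c_\M(G)$ divided by the number of symmetries of $\M$. In the variant with \emph{size constraints}, each region also has a table of permitted positive sizes. This includes the non-binary motifs of~\cite{LYK24}.

A \emph{join query} $Q$ consists of variables and a list of sets of variables, called \emph{atoms}, which cover all variables. An instance gives each atom a relation, that is, a set of assignments to its variables. Its size $N$ is the total number of these assignments. An \emph{answer} is an assignment to all variables that satisfies every relation. To \emph{count $Q$} is to compute the number of answers.

\subsection{Our Contributions Explained}

\noindent{\bf Previous works.} For $k=3$, the algorithm of~\cite{PSCS26} takes time $O(hr^2\kappa^2)$, with separate procedures for different groups of patterns. With bounded rank alone, a three-edge motif admits near-linear time if one hyperedge is forced to contain another, and conditionally does not otherwise~\cite{KR26}. For classes of larger motifs, \cite{KR26} gives one width condition for tractability and another for hardness. The gap between them is attributed there to the open problem of counting homomorphisms of unbounded arity.

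\medskip\noindent{\bf Conceptual Contribution: Shadows and Unions.} We attach two kinds of join query to a motif. The first reflects the fact that only one vertex of a hyperedge, its sink, escapes the outdegree bound.

\begin{definition}[Shadow]\label{def:shadow}
A \emph{layout} of a hypergraph $H$ on a directed acyclic graph $D$ is a surjection $\lambda:V(H)\cup E(H)\to V(D)$ with two properties. We call $\lambda(e)$ the \emph{home} of $e$.
\begin{compactenum}
\item Every hyperedge has at least one vertex at its home, and at most one vertex elsewhere.
\item The arcs of $D$ are exactly the pairs $(\lambda(e),\lambda(v))$ with $v\in e$ and $\lambda(v)\ne\lambda(e)$.
\end{compactenum}
We call $D$ a \emph{shadow} of $\M$ if some realization of $\M$ has a layout on $D$. The query $Q_D$ has the nodes of $D$ as variables. For each node $a$ it has an atom, consisting of $a$ and all nodes reachable from $a$.
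\end{definition}

A shadow has at most $k$ arcs. To find all shadows it suffices to try realizations with at most $|\M|+2k$ vertices, since we need only one vertex for each region and two for each hyperedge.

\begin{definition}[Union query]
The query $Q_\M$ has a variable for every non-empty union $U$ of regions. For each $i\in[k]$ it has the atom $\{U: i\in U\}$.
\end{definition}

\noindent{\bf Theoretical Contribution: Exact Equivalences.} These queries determine the complexity of the motif. No conjecture is needed.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $\M$ be a motif with $k$ hyperedges, and let $\gamma\ge1$.
\begin{compactenum}[(a)]
\item $c_\M$ can be computed in time $f(r,\kappa)\,h^\gamma$ for some $f$ if and only if $Q_D$ can be counted in time $O(N^\gamma)$ for every shadow $D$ of $\M$. In that case one can take $f=O((r\kappa)^{(k-1)\gamma})$.
\item $c_\M$ can be computed in time $f(r)\,h^\gamma$ for some $f$ if and only if $Q_\M$ can be counted in time $O(N^\gamma)$.
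\end{compactenum}
\end{theorem}
\end{mdframed}

\noindent{\bf Theoretical Contribution: Linear Time.} For $t\ge3$, the \emph{simplex query} $S_t$ has $t$ variables and an atom for every $t-1$ of them. Thus $S_3$ counts triangles. An \emph{obstruction of size $t\geq 3$} in a query is a set of $t$ variables that lies in no atom, although any $t-1$ of them lie in a common atom. By an obstruction of a shadow $D$ we mean one of $Q_D$.

\begin{theorem}\label{thm:linear}
Let $\M$ be a motif with $k$ hyperedges, and let $\gamma\geq 1$.
\begin{compactenum}[(a)]
\item If no shadow of $\M$ has an obstruction, then $c_\M$ can be computed in time $O(h(r\kappa)^{k-1})$, even with size constraints. This holds whenever $k\le5$, and whenever $[k]\in\M$.
\item If a shadow has an obstruction of size $t$, then time $f(r,\kappa)h^\gamma$ for $c_\M$ implies time $O(N^\gamma)$ for $S_t$. This happens with $k=6$ and $t=3$.
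\item Let $t$ be the number of inclusion-maximal hyperedges in a realization of $\M$. If $t\le2$, then $c_\M$ can be computed in time $f(r)\,h$. If $t\ge3$, then time $f(r)h^\gamma$ for $c_\M$ implies time $O(N^\gamma)$ for $S_t$.
\end{compactenum}
\end{theorem}

The Simplex Detection Conjecture of~\cite{PS26} implies that, for each $t\ge 3$, there is an $\varepsilon>0$ such that $S_t$ cannot be counted in time $O(N^{1+\varepsilon})$. Under it, Theorem~\ref{thm:linear} lists all near-linear cases in both settings. For $k=3$, part (a) recovers the running time of~\cite{PSCS26}, though not its $O(h)$ space bound, and part (c) recovers the criterion of~\cite{KR26}.

\medskip\noindent{\bf Theoretical Contribution: Classes of Motifs.} The \emph{fractional edge cover number} $\rho^*(\M)$ is the least total of non-negative weights on $[k]$ that give every region weight at least $1$. For a shadow $D$, let $\rho^*(D)$ be the least total of non-negative weights on the atoms of $Q_D$ such that each non-source node lies in atoms of total weight at least $1$. Let $\rsh(\M)$ be the maximum of $\rho^*(D)$ over the shadows of $\M$.

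\begin{theorem}\label{thm:fpt}
Let $\C$ be a recursively enumerable class of motifs. Consider computing $c_\M(G)$ from $\M\in\C$ and $G$.
\begin{compactenum}[(a)]
\item With parameter $k+r$, the problem is fixed-parameter tractable if $\rho^*$ is bounded on $\C$, and $\mathsf{W}[1]$-hard otherwise.
\item With parameter $k+r+\kappa$, the same holds with $\rsh$ in place of $\rho^*$.
\end{compactenum}
Hardness is under parameterized Turing reductions.
\end{theorem}

Part (a) is the explicit criterion sought in~\cite{KR26}. It does not require a classification of homomorphism counting in general.

\subsection{Challenges and Algorithmic Ideas}

There are two difficulties. First, the number of motifs is doubly exponential in $k$, so they cannot be treated case by case. Second, a motif is not a single pattern. Lower bounds for a single pattern expand its count in homomorphism counts, and use the fact that all contributions to a coefficient have the same sign~\cite{CDM17}. The realizations of a motif have different numbers of vertices, so their contributions can cancel. Ruling this out for $k=3$ is the main technical work of~\cite{KR26}.

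{\it Idea 1, bodies and tips:} Once sinks are removed, every vertex has small degree, and overlapping groups of hyperedges can be enumerated. Inclusion-exclusion removes the condition that different groups be disjoint. The remaining conditions pass through sinks and form a shadow (Section~\ref{sec:alg}).

{\it Idea 2, an extremal quotient:} For each shadow we construct a hypergraph $K$ that encodes it, such that all realizations contributing to the coefficient of $K$ have equally many vertices. One inequality comes from an extremal choice, and the other from double counting. The coefficient then cannot vanish (Section~\ref{sec:hard}).

{\it Idea 3, irreducible regions:} Without a bound on degeneracy, we may add a new vertex to many hyperedges at once. This lets us count the tuples that use only those regions which are not unions of smaller ones. With all other types forbidden, equalities and inequalities are easy to express (Section~\ref{sec:rank}).

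\section{Related work}

{\bf Hypergraph motif counting.} Motifs were defined in~\cite{LKS20} and extended to size thresholds in~\cite{LYK24}. The closest works to ours are~\cite{PSCS26}, whose orientation we use, and~\cite{KR26}. Copies of a single pattern hypergraph are studied in~\cite{BBD26} from the parameterized viewpoint, and in~\cite{PS26} under other notions of degeneracy.

{\bf Degeneracy and subgraph counting.} The use of sparsity in this form goes back to Chiba and Nishizeki~\cite{CN85}. For graphs, linear time first fails at patterns with six vertices~\cite{BPS20}. Decomposing an oriented pattern into reachability sets is due to Bressan~\cite{Bre21}, and the link to acyclic joins appears in~\cite{BGL22}. The parameter $\rho^*(D)$ and the case distinction in our proof of Theorem~\ref{thm:fpt}(b) follow work of Bressan, Lanzinger and Roth on directed graphs~\cite{BLR23}. Deeds et al.~\cite{DMP26} give linear time dichotomies for queries without self-joins under partition constraints, where cancellation does not arise.

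{\bf Lower bounds.} The interpolation in Lemma~\ref{lem:interp} is the method of~\cite{CM16,CDM17}, applied to hypergraphs in~\cite{BBD26,KR26}. The lower bounds of~\cite{KR26} invoke the Hyperclique Hypothesis and the Exponential Time Hypothesis. Refutations of both have recently been announced~\cite{Fis26,Ope26}, and we use neither.

\section{Preliminaries}

We work on a word RAM. Hidden constants may depend on the motif or query, always computably. We identify the hyperedges of a realization with their indices, so a type is also a set of hyperedges. A region is \emph{minimal} if it contains no other region. It is \emph{irreducible} if it is not a union of smaller regions. Every region is a union of irreducible ones.

For a partition $\pi$ of $V(H)$, the quotient $H/\pi$ contracts each block to a vertex and merges repeated hyperedges. We write $\mu(\pi)=\prod_{P\in\pi}(-1)^{|P|-1}(|P|-1)!$ for the M\"obius function of the partition lattice.

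The \emph{primal graph} of a query joins two variables if they share an atom. A non-negative weighting of the variables is \emph{feasible} if every atom has weight at most $1$. The \emph{adaptive width} is the largest $w$ such that, for some feasible weighting, every tree decomposition of the primal graph has a bag of weight at least $w$. We use three known results.

\begin{fact}[\cite{Yan81,BFMY83}]\label{f:acyclic}
A query is \emph{acyclic} exactly when its primal graph is chordal and each clique lies in an atom. Acyclic queries can be counted in time $O(N)$.
\end{fact}

\begin{fact}[\cite{NPRR18}]\label{f:agm}
Suppose the atoms have non-negative weights of total at most $\rho$, where $\rho\ge1$, and each variable lies in atoms of total weight at least $1$. Then the answers can be listed in time $\widetilde O(N^\rho)$.
\end{fact}

\begin{fact}[Lanzinger~\cite{Lan26}, strengthening Marx~\cite{Mar13}]\label{f:marx}
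For a recursively enumerable class of join queries of unbounded adaptive width, deciding whether an answer exists is $\mathsf{W}[1]$-hard, parameterized by the query.
\end{fact}

The last result is stated in~\cite{Lan26} for submodular width, which is at least adaptive width. We also need a standard observation (see~\cite{Men25}).

\begin{claim}\label{clm:simplex}
If $Q$ has an obstruction $y_1,\dots,y_t$, then counting $S_t$ reduces in linear time to counting $Q$.
\end{claim}
\begin{proof}
Fix all other variables to a constant. Each atom of $Q$ misses some $y_j$. Give it the relation of $S_t$ that omits $y_j$, projected to the variables $y_i$ in the atom. Every relation of $S_t$ is used in full by some atom, so the answers are the same.
\end{proof}

\section{Hypergraph Orientations and Shadows}\label{sec:alg}

We first reduce motif counting to the shadow queries, and then determine when these are all acyclic.

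\subsection{The counting algorithm}

An ordering of $V(G)$ with maximum outdegree at most $\kappa$ can be found in time $O(h)$~\cite[Section 4]{PSCS26}. We store hyperedges as sorted lists. If $|e|\ge2$, the \emph{tip} of $e$ is its sink, and the \emph{body} $b(e)$ is the rest of $e$. A singleton has no tip and is its own body. So bodies are non-empty, and each vertex lies in at most $\kappa+1$ of them.

\begin{lemma}\label{lem:alg}
In time $O(h(r\kappa)^{k-1})$ one can build $O(1)$ instances of queries $Q_D$, with $D$ a shadow of $\M$, such that $c_\M(G)$ is a signed sum of their answer counts. The same holds with size constraints.
\end{lemma}

\begin{proof}
The \emph{signature} of a tuple $(e_1,\dots,e_k)$ records the following.
\begin{compactitem}
\item The partition $Z$ of $\{i:|e_i|\ge2\}$ according to tips. Write $v_z$ for the tip of the class $z$.
\item For each $z\in Z$, the set $\beta(z)=\{j: v_z\in b(e_j)\}$.
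\item The family $\B$ of types of the vertices of $\bigcup_i e_i$ other than the $v_z$.
\end{compactitem}
The type of $v_z$ is $z\cup\beta(z)$, so the signature determines the diagram. There are $O(1)$ signatures. We treat separately each signature $\sigma$ that belongs to some ordered realization with diagram $\M$. A region outside $\B$ consists only of tips, so $\sigma$ determines its size. We discard $\sigma$ if such a size is not permitted.

\emph{Clusters.} Introduce an unknown hyperedge $e_i$ for each $i\in[k]$, and an unknown vertex $v_z$ for each $z\in Z$. Their \emph{footprints} are $b(e_i)$ and $\{v_z\}$. Two unknowns \emph{touch} if their footprints meet. The signature prescribes which pairs touch, and we call the components of this graph \emph{clusters}. Each member of $\B$ lies within one cluster. The tuples to be counted for $\sigma$ correspond to the assignments satisfying three conditions.
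\begin{compactenum}[(A)]
\item Each cluster agrees with $\sigma$. That is, its hyperedges are singletons exactly as prescribed, its vertices $v_z$ are distinct and lie in exactly the prescribed bodies of the cluster, and the other vertices of these bodies realize exactly the members of $\B$ within the cluster. The number realizing each such type, plus the number of tips of that type in $\sigma$, is a permitted size.
\item For all $i\in z\in Z$, the tip of $e_i$ is $v_z$.
\item No two unknowns from different clusters touch.
\end{compactenum}
Apply inclusion-exclusion to (C). The count becomes $\sum_F(-1)^{|F|}N_F$, where $F$ ranges over sets of pairs of unknowns from different clusters. Here $N_F$ counts the assignments that satisfy (A) and (B) and make all pairs in $F$ touch.

\emph{The shadow.} Fix $F$, and form a digraph $\Gamma$ on the unknowns. It has arcs in both directions for each pair that touches in $\sigma$ or belongs to $F$, and an arc $e_i\to v_z$ whenever $i\in z$. Let $D$ be its acyclic graph of strong components.

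Take a realization with signature $\sigma$. Place each hyperedge at the component of its unknown. Place each vertex at the component of the unknowns whose footprints contain it; these all touch one another. Every body is then at home, and the tips give exactly the arcs of $D$. So $D$ is a shadow.

As a value for a node of $D$, we take an assignment to its unknowns. The relation of node $a$ lists the assignments to the unknowns reachable from $a$ that satisfy all conditions of $N_F$ involving only those unknowns. Each condition is checked in some relation, so this instance of $Q_D$ has $N_F$ answers.

\emph{Running time.} If $a$ contains no hyperedge unknown, then it has no outgoing arc and its unknowns are all equal. There are at most $n$ possibilities.

Otherwise, search $\Gamma$ from a hyperedge unknown in $a$, and suppose that $j$ hyperedge unknowns are reached. On a path of $\Gamma$, consecutive vertex unknowns must be equal. Hence the body of each newly reached hyperedge meets an earlier hyperedge. If the first hyperedge is $e$, there are $O(|e|\kappa)$ choices for the second and $O(r\kappa)$ for each later one.

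Each reachable $v_z$ lies in one of these hyperedges. It is determined by (B) unless all $e_i$ with $i\in z$ are unreachable, which happens for at most $k-j$ classes. Testing an assignment takes time $O(r)$, or $O(|e|)$ if $j=1$. Summing over $e$ gives $O(h(r\kappa)^{j-1}r^{k-j})=O(h(r\kappa)^{k-1})$.
\end{proof}

\subsection{Obstructions}

If we merge some nodes of a shadow and the result is acyclic, then it is again a shadow. To see this, compose the layout with the merging map.

\begin{lemma}\label{lem:acyclic}
If no shadow of $\M$ has an obstruction, then $Q_D$ is acyclic for every shadow $D$.
\end{lemma}
\begin{proof}
A minimal clique that lies in no atom is an obstruction. So it remains to exclude a chordless cycle $y_1,\dots,y_\ell$ with $\ell\ge4$ in the primal graph.

No $y_i$ reaches another $y_j$ in $D$. Otherwise every atom containing $y_i$ would contain $y_j$, which is impossible on such a cycle. So merging $y_3,\dots,y_\ell$ into a node $y$ gives a shadow. In it, any two of $y_1,y_2,y$ share an atom. A node that reached all three would, in $D$, reach $y_1$, $y_2$ and some $y_j$ with $j\ge3$. This would give a triangle within the cycle. Hence $\{y_1,y_2,y\}$ is an obstruction, a contradiction.
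\end{proof}

\begin{lemma}\label{lem:five}
If $k\le5$ or $[k]\in\M$, then no shadow of $\M$ has an obstruction. The diagram of the $6$-cycle has a shadow with an obstruction of size $3$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_t$ be an obstruction. No $y_i$ reaches another $y_j$, since an atom containing all but $y_j$ would then contain all. Let $a_i$ be the last node in a topological order that reaches every $y_j$ with $j\neq i$. The nodes $a_i$ are distinct, and none of them is a $y_j$. Each has at least two outgoing arcs, as a sole out-neighbor would be a later choice.

So at least three nodes have two or more outgoing arcs, and $k\ge6$. Moreover, if a vertex $v$ lies in all hyperedges, then every node other than $\lambda(v)$ can only have an arc to $\lambda(v)$. So $[k]\notin\M$.

For the $6$-cycle, give each vertex its own node, and place each edge at its even endpoint. The three odd vertices form an obstruction.
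\end{proof}

\section{Every Shadow Is Needed}\label{sec:hard}

We now prove the converse of Lemma~\ref{lem:alg}.

\begin{lemma}\label{lem:hard}
Let $D$ be a shadow of $\M$. Counting $Q_D$ reduces in time $O(N)$ to $O(1)$ evaluations of $c_\M$, on hypergraphs of size $O(N)$ and of constant rank and degeneracy.
\end{lemma}

\subsection{Colored homomorphisms}

A \emph{$K$-coloring} of a hypergraph $H$ is a map $V(H)\to V(K)$ that takes each hyperedge bijectively onto a hyperedge of $K$. It is a \emph{cover} if every hyperedge of $K$ is an image. For $K$-colored $J$ and $G$, let $\hom(J,G)$ count the color-preserving vertex maps that take hyperedges onto hyperedges. We color $K$ by the identity.

In a layout, two vertices at the same node $a$ are \emph{linked} if they lie in a common hyperedge, or in two hyperedges with the same home $a'\ne a$. The layout is \emph{connected} if, at every node, links connect all vertices placed there.

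Lemma~\ref{lem:hard} follows at once from the next three lemmas. The first two use standard methods and are proved in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:encode}
Suppose $K$ has a connected layout on $D$. From an instance of $Q_D$ one can build, in time $O(N)$, a $K$-colored hypergraph $G$ of degeneracy at most $|E(K)|$ such that $\hom(K,G)$ is the number of answers.
\end{lemma}

\begin{lemma}\label{lem:interp}
Suppose some realization of $\M$ covers $K$, and all realizations that cover $K$ have equally many vertices. Then computing $\hom(K,G)$ reduces in linear time to $O(1)$ evaluations of $c_\M$. These are on $K$-colored hypergraphs whose size and degeneracy are at most a constant times those of $G$.
\end{lemma}

\begin{lemma}\label{lem:key}
For every shadow $D$ of $\M$, some hypergraph $K$ has a connected layout on $D$ and satisfies the hypothesis of Lemma~\ref{lem:interp}.
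\end{lemma}

The properties of $K$ are decidable, so $K$ can be found by search.

\subsection{The extremal quotient}

This subsection proves Lemma~\ref{lem:key}. Consider a realization $H$ with a layout on $D$. Call a region \emph{inner} if all its hyperedges have the same home. A vertex of inner type is \emph{at home} if it is placed at that node.

\begin{claim}\label{clm:inner}
A region that has two vertices, or is properly contained in another region, is inner.
\end{claim}
\begin{proof}
In both cases, any two hyperedges $e,e'$ of the region share two vertices. Suppose their homes differ. Each shared vertex is away from at least one of the homes, and each hyperedge has at most one vertex away from its home. So one shared vertex is at $\lambda(e)$ and the other is at $\lambda(e')$. This gives a directed $2$-cycle in $D$.
\end{proof}

Let $\U(H)$ be the family of non-empty unions of inner regions, and let $s(H)$ be the number of minimal inner regions. Define
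\[
\Phi(H)=\bigl|\{(T,v): T \text{ is a minimal inner region},\ v\in V(H),\ T\subseteq\tau(v)\}\bigr|.
\]
Let $p$ count the pairs of regions $T\subsetneq R$ with $T$ minimal. This number depends only on $\M$.

\begin{claim}\label{clm:phi}
We have $\Phi(H)\ge p+s(H)+|V(H)|-|\M|$. Equality holds if every region with two or more vertices is minimal.
\end{claim}
\begin{proof}
Choose one vertex from each region. By Claim~\ref{clm:inner}, the chosen vertices contribute exactly $p+s(H)$, and each of the other $|V(H)|-|\M|$ vertices has inner type. Such a vertex contributes at least $1$, and exactly $1$ if its type is minimal.
\end{proof}

A \emph{candidate} is a realization $H$ with a layout on $D$, together with a partition $\pi$ of $V(H)$ that satisfies three conditions.
\begin{compactenum}[(C1)]
\item The vertices of a block are at the same node and have pairwise disjoint types.
\item At every node, links and blocks together connect all vertices placed there.
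\item Every irreducible inner region $T$ has an \emph{anchor}: a vertex of type $T$ that is at home and is alone in its block.
\end{compactenum}

\begin{claim}\label{clm:exists}
Every realization with a layout on $D$ extends to a candidate with the same inner regions.
\end{claim}
\begin{proof}
For each irreducible inner region, add a new vertex of that type at home. Each new vertex is linked to an old one, because every hyperedge already had a vertex at its home. At each node, choose one old vertex from every link component, and make these a block. They are not linked, so their types are disjoint. Leave all other vertices as singletons.
\end{proof}

Choose a candidate $(H,\pi)$ by the following criteria, in order of priority:
\begin{compactenum}[(i)]
\item $|\U(H)|$ is maximum;
\item $|V(H)|$ is minimum;
\item $\sum_{e\in E(H)}|e|$ is minimum;
\item the number of blocks is maximum.
\end{compactenum}

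\begin{claim}\label{clm:dup}
Every region of $H$ with two or more vertices is minimal.
\end{claim}
\begin{proof}
Suppose $R$ has two or more vertices and properly contains a region $T$. Then $R$ is inner, and at most one of its vertices is not at home. Let $v'$ be a vertex of type $R$ at home, chosen to be an anchor if $R$ is irreducible. Let $v$ be another vertex of type $R$. Delete $v$ from the hyperedges in $R\setminus T$, so that its type becomes $T$.

The family of regions is unchanged. The hyperedges of $R$ still have $v'$ at their home, and any arc given by $v$ is still given by the hyperedges of $T$. So we still have a layout on $D$, and (C1) and (C3) persist.

If $v$ is not at home, its links depend only on the home of $R$ and do not change. If $v$ is at home, a lost link from $v$ to $w$ can be routed through $v'$. So (C2) persists too. This contradicts (iii).
\end{proof}

\begin{claim}\label{clm:block}
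In any block of $\pi$, at most one vertex has a type that meets a given minimal inner region $T$.
\end{claim}
\begin{proof}
Suppose $v$ and $w$ are two such vertices, at the node $a$. If the home of $T$ is not $a$, they are linked. If it is $a$, both are linked to the anchor of $T$. In either case, making $v$ a singleton block preserves (C2). This contradicts (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $K=H/\pi$. By (C1), the quotient map $\psi$ is a cover. Two hyperedges with the same image have the same home. Otherwise each would have a vertex at the home of the other, giving a $2$-cycle in $D$. So $K$ inherits a layout on $D$, which is connected by (C2).

Let $\psi':H'\to K$ be any cover by a realization. We show that $|V(H')|=|V(H)|$. Pull the layout of $K$ back to $H'$. This is a layout on $D$, since $\psi'$ is bijective on each hyperedge and onto $E(K)$. Let $\pi'$ be the partition into fibers of $\psi'$. It satisfies (C1). It also satisfies (C2), since each link of $K$ lifts to a link between the corresponding fibers.

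For $u\in V(K)$, write $\tau(u)$ for the set of hyperedges of $K$ that contain $u$. The types of the vertices in the fiber of $u$ partition the set of hyperedges $\psi'^{-1}(\tau(u))$. The same is true for $\psi$.

\emph{Step 1: the irreducible inner regions correspond.} Let $T$ be an irreducible inner region of $H$, and let $u_T\in V(K)$ be the image of its anchor. Then $T=\psi^{-1}(\tau(u_T))$. Put $T'=\psi'^{-1}(\tau(u_T))$. All hyperedges of $T'$ have the same home, so the fiber of $u_T$ partitions $T'$ into inner regions of $H'$.

Both covers are onto $E(K)$. So the rule $\psi^{-1}(S)\mapsto\psi'^{-1}(S)$, for $S$ a union of sets $\tau(u_T)$, defines an injection $\U(H)\to\U(H')$ that preserves unions. By Claim~\ref{clm:exists} and (i), it is a bijection. The irreducible inner regions are exactly the members of $\U$ that are not unions of smaller members. Hence the sets $T'$ are exactly the irreducible inner regions of $H'$, and $T'$ is minimal if and only if $T$ is. In particular, $s(H')=s(H)$.

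\emph{Step 2: $|V(H')|\ge|V(H)|$.} Since $T'$ is irreducible, the fiber of $u_T$ in $H'$ is a single vertex. It has type $T'$ and is at home. So $(H',\pi')$ satisfies (C3). It is a candidate that is optimal for (i), and the inequality follows from (ii).

\emph{Step 3: $|V(H')|\le|V(H)|$.} Let $X$ be the set of pairs $(T,u)$ such that $T$ is a minimal inner region of $H$, $u\in V(K)$, and $\tau(u_T)\subseteq\tau(u)$. For such a pair, the types in the block $u$ together contain $T$. By Claim~\ref{clm:block}, one of them contains $T$. Hence $|X|\le\Phi(H)$.

Next, send each pair $(T',v)$ counted by $\Phi(H')$ to $(T,\psi'(v))\in X$. This map is injective, because the types within a fiber are disjoint. Hence $\Phi(H')\le|X|$. Claims~\ref{clm:phi} and~\ref{clm:dup} now give
\[
p+s(H')+|V(H')|-|\M|\ \le\ \Phi(H')\ \le\ \Phi(H)\ =\ p+s(H)+|V(H)|-|\M|.
\]
Since $s(H')=s(H)$, the proof is complete.
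\end{proof}

Lemmas~\ref{lem:alg} and~\ref{lem:hard} prove Theorem~\ref{thm:main}(a). Together with Fact~\ref{f:acyclic}, Claim~\ref{clm:simplex} and Lemmas~\ref{lem:acyclic} and~\ref{lem:five}, they prove parts (a) and (b) of Theorem~\ref{thm:linear}.

\section{Counting with Bounded Rank}\label{sec:rank}

We now drop the bound on degeneracy. Lemmas~\ref{lem:rankup} and~\ref{lem:rankdown} prove Theorem~\ref{thm:main}(b).

\begin{lemma}\label{lem:rankup}
For a computable $f$, computing $c_\M(G)$ reduces in time $f(r)h$ to counting $Q_\M$ on at most $f(r)$ instances of size at most $f(r)h$.
\end{lemma}
\begin{proof}
There are finitely many realizations $H$ of rank at most $r$. The count $c_\M(G)$ is a linear combination of the numbers $\inj(H,G)$ of injective vertex maps that take hyperedges onto hyperedges. By M\"obius inversion, $\inj(H,G)=\sum_\pi\mu(\pi)N_\pi$. Here $\pi$ ranges over the partitions in which the vertices of each block have disjoint types, and $N_\pi$ counts the maps that take each hyperedge of $H/\pi$ bijectively onto a hyperedge of $G$.

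The hyperedges of $H$ that meet a given block form a union $U$ of regions. Let the value of the variable $U$ be the list of images of all blocks with this union, which may be empty. Let relation $i$ list the bijections from the blocks meeting $e_i$ to hyperedges of $G$. It has at most $r!\,m$ members, and the instance has $N_\pi$ answers.
\end{proof}

For the converse, let $\A$ be the family of irreducible regions of $\M$.

\begin{claim}\label{clm:subdiagram}
Let $L_1,\dots,L_k$ be families of sets of constant size. Counting the tuples in $L_1\times\dots\times L_k$ whose diagram is contained in $\A$ reduces in linear time to $O(1)$ evaluations of $c_\M$ on hypergraphs of constant rank.
\end{claim}
\begin{proof}
Let $\mathcal F\supseteq\A$ be a family of non-empty subsets of $[k]$. For each $T\in\mathcal F$, create one new vertex and add it to all sets of $L_i$, for every $i\in T$. A tuple with diagram $\mathcal W$ now has diagram $\mathcal W\cup\mathcal F$. Any two indices are separated by a member of $\A$, so the enlarged sets are distinct and form a hypergraph.

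By inclusion-exclusion over the $k$ families, $2^k$ evaluations of $c_\M$ count the copies that use one set from each family. This is the number $N_{\mathcal F}$ of tuples for which $\mathcal W\cup\mathcal F$ equals $\M$ up to a permutation of $[k]$.

Consider $\sum_{\mathcal F\supseteq\A}(-1)^{|\mathcal F|}N_{\mathcal F}$. If a tuple has a type $T\notin\A$, then its contributions cancel in pairs, by adding $T$ to $\mathcal F$ or removing it. If $\mathcal W\subseteq\A$, then $\mathcal W\cup\mathcal F=\mathcal F$. Such a tuple contributes $(-1)^{|\M|}q$, where $q\ge1$ is the number of permuted copies of $\M$ that contain $\A$. We divide by this constant.
\end{proof}

\begin{lemma}\label{lem:rankdown}
Counting $Q_\M$ reduces in time $O(N)$ to $O(1)$ evaluations of $c_\M$ on hypergraphs of size $O(N)$ and constant rank.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_k$ be the relations. For $x\in X_i$ and $i\in S\subseteq[k]$, let $x[S]$ be the restriction of $x$ to the variables $U\supseteq S$. We claim that $(x_1,\dots,x_k)\in\prod_iX_i$ forms an answer exactly when two conditions hold.
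\begin{compactenum}[(1)]
\item For each $R\in\A$, the value $x_i[R]$ is the same for all $i\in R$.
\item For all disjoint $R,R'\in\A$, the common value of $x_i[R\cup R']$ for $i\in R$ equals the common value for $i\in R'$.
\end{compactenum}
Both are necessary. For sufficiency, take a variable $U$ and indices $i,j\in U$. Choose irreducible regions $R,R'\subseteq U$ with $i\in R$ and $j\in R'$. If they intersect, then (1) shows that $x_i$ and $x_j$ agree on $U$. If they are disjoint, then (2) shows this.

Apply inclusion-exclusion to (2). It suffices to count, for each set $F$ of pairs of disjoint members of $\A$, the tuples that satisfy (1) and violate (2) at every pair in $F$. For each $x\in X_i$, put into $L_i$ the set
\[
\{(R,x[R]) : i\in R\in\A\}\ \cup\ \{(\{R,R'\},x[R\cup R']) : \{R,R'\}\in F,\ i\in R\cup R'\}.
\]
This set determines $x$, because each $U\ni i$ contains an irreducible region $R\ni i$.

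Take one set from each $L_i$. The types of the vertices with first coordinate $R$ partition $R$. Since $R$ is irreducible, they all belong to $\A$ exactly when there is only one such vertex. This is condition (1).

Given (1), a pair $\{R,R'\}\in F$ produces two vertices, of types $R$ and $R'$, if (2) fails for it. If (2) holds, it produces one vertex of type $R\cup R'\notin\A$. So the tuples we want are those whose diagram is contained in $\A$, and Claim~\ref{clm:subdiagram} counts them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(c)]
Let $e_1,\dots,e_t$ be the maximal hyperedges. If $e_i\subseteq e_j$, then atom $i$ of $Q_\M$ is contained in atom $j$. So every atom lies in one of the first $t$ atoms, and $Q_\M$ is acyclic when $t\le2$.

Let $t\ge3$. For $j\le t$, let $U_j$ be the union of all regions that omit $j$. It contains every other $i\le t$, because $e_i\not\subseteq e_j$. So atom $j$ contains all of $U_1,\dots,U_t$ except $U_j$, and these variables form an obstruction. Apply Theorem~\ref{thm:main}(b), Fact~\ref{f:acyclic} and Claim~\ref{clm:simplex}.
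\end{proof}

\section{Classes of Motifs}

All our reductions are computable from $\M$. To prove Theorem~\ref{thm:fpt}, it therefore suffices to give algorithms for the relevant queries in the bounded case, and to apply Fact~\ref{f:marx} in the unbounded case.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(a)]
Let $\rho=\rho^*(\M)$. Weights that cover all regions also cover their unions. So Fact~\ref{f:agm} and Lemma~\ref{lem:rankup} give time $f(k,r)\,\widetilde O(h^\rho)$.

For hardness, we show that $Q_\M$ has adaptive width at least $\rho/4$. By linear programming duality, there are weights $w(R)\ge0$ on the regions with total $\rho$ and with $\sum_{R\ni i}w(R)\le1$ for all $i$. For each ordered pair $(R,R')$ of regions, add weight $w(R)w(R')/(2\rho)$ to the variable $R\cup R'$. Atom $i$ receives at most $\sum_{R\ni i}w(R)$, so this weighting is feasible.

Take any tree decomposition. The variables $U\supseteq R$ lie in a common atom, and hence in the bag of some tree node $t_R$. Put mass $w(R)$ at $t_R$. Choose a node $t$ whose deletion leaves components of mass at most $\rho/2$. For each $R$, the regions $R'$ for which the path from $t_R$ to $t_{R'}$ contains $t$ have total weight at least $\rho/2$. For these, $R\cup R'$ lies in the bag of $t$. That bag has weight at least $\rho\cdot(\rho/2)/(2\rho)=\rho/4$.
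\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}(b)]
A source of $D$ occurs only in its own atom. Project the sources away, and record the multiplicity of each projected tuple. List the answers of the projected query using Fact~\ref{f:agm}, and sum the products of multiplicities. This counts $Q_D$ in time $\widetilde O(N^{\max(1,\rho^*(D))})$, which settles the bounded case.

Now suppose $\rsh$ is unbounded. Let $\alpha(D)$ be the largest number of non-source nodes no two of which share an atom. We distinguish two cases.

\emph{Case 1: $\alpha$ is bounded on the shadows of $\C$.} By duality, some feasible weighting puts total weight $\rho^*(D)$ on the non-sources. In a tree decomposition, each non-source occupies a subtree, and at most $\alpha(D)$ of these subtrees are pairwise disjoint. For subtrees of a tree, the packing and piercing numbers are equal. So $\alpha(D)$ bags contain all non-sources, and the adaptive width is at least $\rho^*(D)/\alpha(D)$.

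\emph{Case 2: $\alpha$ is unbounded.} For any $q$, some shadow has non-sources $y_{ij}$, for distinct $i,j\in[q]$, no two of which share an atom. Choose a source $a_{ij}$ that reaches $y_{ij}$. These sources are distinct. Merge each $a_{ij}$ with $a_{ji}$, and for each $i$ merge all $y_{ij}$ into one node $y_i$. The merged sources have no incoming arcs, and no path joins two of the $y_{ij}$. So the result is acyclic and is a shadow.

In it, any two of $y_1,\dots,y_q$ share an atom, so every tree decomposition has a bag containing them all. No atom contains three of them, so weight $1/2$ on each is feasible. The adaptive width is at least $q/2$.
\end{proof}

\section{Conclusion}

Counting a hypergraph motif is equivalent to counting its union query when the rank is bounded, and to counting its shadow queries when the degeneracy is bounded too. Any improved bound for these queries transfers to the motif, and conversely. The numerical exponents of the queries remain open in general, as they do for the triangle.

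Three questions about motifs remain. Our algorithm handles size constraints, but our lower bounds concern motifs without them, and constraints may make a hard motif easy. The algorithm of Section~\ref{sec:alg} stores its relations, and an $O(h)$ space version would matter in practice. Finally, we do not know the classification when $k$ is the only parameter.

\begin{thebibliography}{BFMY83}\small

\bibitem[BBD+26]{BBD26} M. Bressan, J. Brinkmann, H. Dell, M. Roth and P. Wellnitz. The parameterised complexity of counting small sub-hypergraphs. SODA 2026.

\bibitem[BFMY83]{BFMY83} C. Beeri, R. Fagin, D. Maier and M. Yannakakis. On the desirability of acyclic database schemes. \emph{J. ACM}, 1983.

\bibitem[BGL+22]{BGL22} S. K. Bera, L. Gishboliner, Y. Levanzov, C. Seshadhri and A. Shapira. Counting subgraphs in degenerate graphs. \emph{J. ACM}, 2022.

\bibitem[BLR23]{BLR23} M. Bressan, M. Lanzinger and M. Roth. The complexity of pattern counting in directed graphs and the role of the outdegree. STOC 2023.

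\bibitem[BPS20]{BPS20} S. K. Bera, N. Pashanasangi and C. Seshadhri. Linear time subgraph counting, graph degeneracy, and the chasm at size six. ITCS 2020.

\bibitem[Bre21]{Bre21} M. Bressan. Faster algorithms for counting subgraphs in sparse graphs. \emph{Algorithmica}, 2021.

\bibitem[CDM17]{CDM17} R. Curticapean, H. Dell and D. Marx. Homomorphisms are a good basis for counting small subgraphs. STOC 2017.

\bibitem[CM16]{CM16} H. Chen and S. Mengel. Counting answers to existential positive queries: a complexity classification. PODS 2016.

\bibitem[CN85]{CN85} N. Chiba and T. Nishizeki. Arboricity and subgraph listing algorithms. \emph{SIAM J. Comput.}, 1985.

\bibitem[DMP+26]{DMP26} K. Deeds, T. C. Merkl, D. Paul-Pena, C. Seshadhri and V. Surianarayanan. Lower bounds and linear-time dichotomies for conjunctive queries with functional dependencies and partition constraints. arXiv:2612.07381.

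\bibitem[Fis26]{Fis26} N. Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880.

\bibitem[KR26]{KR26} M. Krishnakumar and M. Roth. The fine-grained complexity of counting hypergraph motifs. arXiv:2607.05040.

\bibitem[Lan26]{Lan26} M. Lanzinger. FPT iff PTIME for homomorphism problems on sparse-incidence and bounded-independence patterns. arXiv:2609.21840.

\bibitem[LKS20]{LKS20} G. Lee, J. Ko and K. Shin. Hypergraph motifs: concepts, algorithms, and discoveries. \emph{PVLDB}, 2020.

\bibitem[LYK+24]{LYK24} G. Lee, S. Yoon, J. Ko, H. Kim and K. Shin. Hypergraph motifs and their extensions beyond binary. \emph{VLDB J.}, 2024.

\bibitem[Mar13]{Mar13} D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM}, 2013.

\bibitem[Men25]{Men25} S. Mengel. Lower bounds for conjunctive query evaluation. arXiv:2506.17702.

\bibitem[NPRR18]{NPRR18} H. Q. Ngo, E. Porat, C. R\'e and A. Rudra. Worst-case optimal join algorithms. \emph{J. ACM}, 2018.

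\bibitem[Ope26]{Ope26} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

\bibitem[PS26]{PS26} D. Paul-Pena and C. Seshadhri. Near-linear time subhypergraph counting in bounded degeneracy hypergraphs. arXiv:2510.16330.

\bibitem[PSCS26]{PSCS26} D. Paul-Pena, V. Surianarayanan, D. Chakrabarty and C. Seshadhri. Counting hypertriangles through hypergraph orientations. arXiv:2601.03573.

\bibitem[Yan81]{Yan81} M. Yannakakis. Algorithms for acyclic database schemes. VLDB 1981.

\end{thebibliography}

\appendix

\section{Missing proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
Let $X_a$ be the relation of node $a$. If $x\in X_a$ and $a$ reaches $b$, let $x|_b$ be the restriction of $x$ to the atom of $b$. Working backwards from the sinks of $D$, delete each $x\in X_a$ for which some arc $(a,b)$ has $x|_b\notin X_b$. With radix sorting this takes linear time, and it loses no answer. Answers correspond to the families $(x_a)_a$ with $x_a\in X_a$ and $x_a|_b=x_b$ on every arc.

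The vertices of $G$ are the pairs $(v,x)$ with $v\in V(K)$ and $x\in X_{\lambda(v)}$, colored by $v$. We discard isolated vertices. For $e\in E(K)$ and $x\in X_{\lambda(e)}$, there is a hyperedge
\[
e[x]=\{(v,x|_{\lambda(v)}):v\in e\}.
\]
These hyperedges are distinct, because $e$ has a vertex at its home.

Order the vertices according to a topological order of their nodes. If $(v,x)\in e[x']$ and $\lambda(v)\ne\lambda(e)$, then $(v,x)$ is the sink of $e[x']$. If $\lambda(v)=\lambda(e)$, then $x'=x$. So every outdegree is at most $|E(K)|$.

A homomorphism from $K$ chooses a tuple $x_v$ for each vertex, such that each hyperedge $e$ has a tuple $x_e$ with $x_v=x_e|_{\lambda(v)}$ for all $v\in e$. We show by induction along the topological order that all vertices and hyperedges at a node $a$ receive the same tuple.

Consider two linked vertices at $a$. If they lie in a common hyperedge, they agree. If they lie in hyperedges with the same home $a'\neq a$, then $a'$ precedes $a$, and they agree by induction. The layout is connected, so all vertices at $a$ agree. Each hyperedge with home $a$ contains one of them, and so agrees too.

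Every arc of $D$ is given by some hyperedge. Hence the homomorphisms correspond exactly to the answers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
All hypergraphs here are $K$-colored, and all maps preserve colors. Let $\inj(J,G)$ count the injective homomorphisms. Up to isomorphism there are finitely many colored realizations $H$, since their rank is at most that of $K$. The count $c_\M(G)$ is a combination of the numbers $\inj(H,G)$ with positive coefficients. Also $\inj(H,G)=\sum_\pi\mu(\pi)\hom(H/\pi,G)$, where $\pi$ ranges over the partitions with monochromatic blocks. So
\[
c_\M(G)=\sum_{J\in\mathcal J}a_J\hom(J,G)
\]
for a finite family $\mathcal J$ of isomorphism types that is closed under these quotients.

We have $H/\pi\cong K$ exactly when the coloring of $H$ is a cover and $\pi$ is the partition into color classes. Such a term has sign $(-1)^{|V(H)|-|V(K)|}$. By hypothesis there is at least one such term, and all have the same sign. Hence $a_K\ne0$.

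Define the product $G\times G'$ as follows. For each $e\in E(G)$ and $e'\in E(G')$ with the same set of colors, it has the hyperedge of all equally colored pairs in $e\times e'$. Then $\hom(J,G\times G')=\hom(J,G)\hom(J,G')$. So for every $J'\in\mathcal J$,
\[
c_\M(G\times J')=\sum_{J\in\mathcal J}a_J\hom(J,G)\cdot\hom(J,J').
\]
The matrix $(\hom(J,J'))$ is invertible, by Lov\'asz's triangularity argument. Order $\mathcal J$ by $|V|+|E|$. Then $(\inj(J,J'))$ is triangular with non-zero diagonal, and $\hom(J,\cdot)=\sum_\pi\inj(J/\pi,\cdot)$ is a unitriangular change of basis. We can therefore solve for $a_K\hom(K,G)$, and divide by $a_K$.

Each $G\times J'$ has size linear in that of $G$. Order its vertices by their first coordinate, following a degeneracy ordering of $G$. The sink of a product hyperedge then lies over the sink of its first factor. So the degeneracy grows by a factor of at most $|E(J')|$.
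\end{proof}

\end{document}
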